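\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\def\ee{\varepsilon}
\def\re{{\rm e}}
\def\ri{{\rm i}}
\def\bR{\mathbb{R}}
\def\bZ{\mathbb{Z}}
\def\bE{\mathbb{E}}
\def\cA{\mathcal{A}}
\def\cB{\mathcal{B}}
\def\cC{\mathcal{C}}
\def\cE{\mathcal{E}}
\def\cW{\mathcal{W}}
\def\cK{\mathcal{K}}
\def\cU{\mathcal{U}}
\def\fe{\mathfrak{e}}
\def\tr{{\sf T}}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{Sliding Motion with Noise on Intersections of Switching Manifolds:
Selection, Transitional Density and Exit}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Where several switching manifolds of a discontinuous vector field meet, Filippov's convention does not determine the motion. We prove that small noise does. On an attracting intersection of any codimension, the solution converges to an orbit of a smooth vector field, and its transitional probability density function is within $O(\sqrt{\ee/t})$ in $L^1$ of the product of a stationary density and a Gaussian. This order is optimal. The selected field depends on the noise: for two manifolds that attract from all sides, every interior element of Filippov's set is selected by some additive noise. We then follow the solution through a spiral exit point. There it leaves the intersection without delay, along an orbit whose phase is uniformly distributed whatever the noise covariance.
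\end{abstract}

\section{Introduction}
\label{sec:INTRO}

Models of relay control, dry friction and gene regulation are often vector fields that jump across hypersurfaces, called switching manifolds \cite{Fi88,DiBu08}. Orbits that are pushed onto one such manifold slide along it, with the only convex combination of the two limiting vectors that keeps them there. A model with several switches can also push orbits onto an intersection of $k$ manifolds. The same rule then gives $k+1$ equations for $2^k$ weights, so for $k\ge2$ it leaves the velocity undetermined. It also fails to say when and how an orbit leaves the intersection. Smoothing, hysteresis and delay have all been used to fill these gaps, with different outcomes \cite{AlSe98,JeKa18,DiEl16,Je16}.

It is natural to ask what noise does. Zero-noise limits are Filippov solutions \cite{BuOu09}, but on an intersection there are many of these. For a single manifold, Simpson and Kuske \cite{SiKu12} expanded the Fokker-Planck equation formally and found a transitional PDF (probability density function) that is piecewise-exponential across the manifold and Gaussian along it. In this paper we obtain the PDF rigorously in every codimension, determine which sliding motions noise can select in codimension two, and find the law of the exit from a spiralling intersection.

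Write $z=(x,y)\in\bR^k\times\bR^m$, with $k,m\ge1$, and let $\Sigma=\{x=0\}$. We study
\begin{equation}
dz=f(z)\,dt+\sqrt{\ee}\,D(z)\,dW,\qquad z(0)=(0,y_0),\qquad f(z)=F\big(x/|x|,z\big).
\label{eq:sde}
\end{equation}
Here $F(\omega,z)$ is Borel in the direction $\omega$. The functions $F(\omega,\cdot)$ and $D$ are smooth and bounded, with bounded derivatives of all orders, uniformly in $\omega$, and $DD^\tr$ is uniformly positive definite. Then \eqref{eq:sde} has a unique strong solution \cite{Ve81}. The main example is a field that is smooth on each orthant of $x$. Planar Coulomb friction, which involves $x/|x|$, is another. We split $F$ into its $x$ and $y$ components, $\phi$ and $\psi$, and $D$ into the corresponding blocks of rows, $D_1$ and $D_2$. We put $\alpha=D_1D_1^\tr$, $\beta=D_1D_2^\tr$, $\gamma=D_2D_2^\tr$, and
\[
a(X,y)=\phi(X/|X|,0,y),\qquad b(X,y)=\psi(X/|X|,0,y).
\]

Call $y$ {\em attracting} if the origin is asymptotically stable for the Filippov solutions of the frozen system $\dot X=a(X,y)$. This condition does not involve the noise. For attracting $y$, let $\rho(\cdot,y)$ be the stationary density of
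\begin{equation}
dX=a(X,y)\,ds+D_1(0,y)\,dW,
\label{eq:frozen}
\end{equation}
and let $L_y$ be its generator. Define
\begin{equation}
\Omega(y)=\int b\,\rho\,dX,\qquad \Gamma(y)=\int MM^\tr\rho\,dX,\qquad M=D_2+(\nabla_X\chi)D_1,
\label{eq:Omega}
\end{equation}
where $\chi$ is a solution of $L_y\chi=\Omega-b$ with polynomial growth.

\begin{theorem}
\label{th:pdf}
The attracting points form an open set, on which $\Omega$ and $\Gamma$ are well-defined and smooth and $\Gamma$ is positive definite. Suppose that the solution of $\dot y_S=\Omega(y_S)$, $y_S(0)=y_0$, stays in this set for $0\le t\le T$. Let $\Theta(t)$ be the covariance of
\[
dY=\nabla\Omega(y_S)\,Y\,dt+\Gamma(y_S)^{1/2}\,dW,\qquad Y(0)=0.
\]
\begin{enumerate}
\item[(i)] As $\ee\to0$, $\sup_{t\le T}|x(t)|=O(\ee\log\frac1\ee)$ in probability, and $(y-y_S)/\sqrt\ee$ converges in law to $Y$ in $C([0,T])$.
\item[(ii)] There is a constant $C$ such that, for $0<\ee\le1$ and $0<t\le T$, the PDF $q$ of $z(t)$ satisfies
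\begin{equation}
\iint\Big|\,q(x,y,t)-\frac1{\ee^k}\,\rho\Big(\frac x\ee,y_S(t)\Big)\,
\mathcal{N}\big(y-y_S(t);\ee\Theta(t)\big)\Big|\,dx\,dy\le C\sqrt{\frac\ee t},
\label{eq:main}
\end{equation}
where $\mathcal N(\cdot\,;S)$ is the centred Gaussian density with covariance $S$.
\end{enumerate}
\end{theorem}

The order in \eqref{eq:main} cannot be improved (\S\ref{sub:ONE}). By Girsanov's theorem, a bounded extra drift of size $\ee$ changes the law by $O(\sqrt\ee)$ in total variation. So the theorem also covers Stratonovich noise, and curved manifolds once they have been straightened.

Next suppose that $f$ is smooth on each orthant, and fix an attracting point. Let $a^\sigma$ and $b^\sigma$ be the values of $a$ and $b$ on the orthant $\sigma\in\{\pm1\}^k$. Then $\Omega=\sum\lambda_\sigma b^\sigma$, where $\lambda_\sigma$ is the mass that $\rho$ gives to the orthant. Filippov's convention allows any weights in
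\[
\Delta=\Big\{\lambda:\ \lambda_\sigma\ge0,\ \sum\lambda_\sigma=1,\ \sum\lambda_\sigma a^\sigma=0\Big\}.
\]
The point is {\em nodal} if $\sigma_ja_j^\sigma<0$ for all $\sigma$ and $j$. Nodal points are attracting, since each $|X_j|$ decreases to zero.

\begin{theorem}
\label{th:range}
The selected weights are positive, lie in $\Delta$, and are real-analytic functions of the vectors $a^\sigma$ and the matrix $\alpha$. At a nodal point with $k=2$, the set $\Delta$ is a segment, and as $\alpha$ ranges over the positive definite matrices the selected weights fill exactly its interior. For each $k\ge3$ there are nodal systems for which they are not dense in $\Delta$.
\end{theorem}

Finally we consider loss of attractivity. Let $k=2$, and number the quadrants $Q_1,\dots,Q_4$ anticlockwise, with $f$ smooth on each. Suppose that $a^j(y)$ lies in the open quadrant $Q_{j+1}$ for each $j$ (mod $4$). Then frozen orbits wind around the origin, and in one turn they are scaled by
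\[
\Lambda(y)=\left|\frac{a^1_2\,a^2_1\,a^3_2\,a^4_1}{a^1_1\,a^2_2\,a^3_1\,a^4_2}\right|.
\]
Such a point is attracting if and only if $\Lambda<1$. If $\Lambda(y_*)=1$, the frozen orbits are closed. Let $\lambda_j^*$ be the fraction of the period spent in $Q_j$, and put $\Omega_*=\sum\lambda_j^*b^j(y_*)$. We call $y_*$ a {\em spiral exit point} if $\nabla\Lambda(y_*)\cdot\Omega_*>0$. An {\em outgoing orbit} is a Filippov solution with $z(0)=(0,y_*)$ and $x(t)\ne0$ for $t>0$.

\begin{theorem}
\label{th:exit}
Let $y_*$ be a spiral exit point, and put $A=2/(\nabla\Lambda(y_*)\cdot\Omega_*)$. There are $B\in\bR$ and $t_1>0$ with the following properties.
\begin{enumerate}
\item[(i)] For each outgoing orbit, $A/t+B\log t$ converges modulo $1$ as $t\to0$ through the times at which the orbit crosses $\{x_2=0,\,x_1>0\}$. Call the limit its phase. For every $\theta_0\in\bR/\bZ$ there is exactly one outgoing orbit, $z_{\theta_0}$, on $[0,t_1]$ with phase $\theta_0$.
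\item[(ii)] Suppose that $y_S(t)$ is attracting for $t<t_*$ and tends to $y_*$ as $t\to t_*$. Then, as $\ee\to0$, the solution of \eqref{eq:sde} converges in law in $C([0,t_*+t_1])$. The limit equals $(0,y_S(t))$ for $t\le t_*$ and $z_{\theta_0}(t-t_*)$ for $t\ge t_*$, where $\theta_0$ is uniformly distributed on $\bR/\bZ$.
\end{enumerate}
\end{theorem}

The closest earlier work is as follows. Stochastically perturbed sliding on one manifold was studied in \cite{SiKu12,SiKu14}. For two manifolds, Jeffrey, Kafanas and Simpson \cite{JeKa18} compared noise with other perturbations numerically. Jourdain and Reygner \cite{JoRe14} proved a law of large numbers, with a velocity of the form \eqref{eq:Omega}, for drifts that depend only on the ordering of the coordinates and satisfy a stability condition. Our proof of Theorem \ref{th:pdf}(i) uses the Poisson equation method of averaging \cite{PaVe03,RoXi21,XiZh26}. Local limit theorems for other slow-fast systems appear in \cite{DeLi18,KoYa23}. Spiral exit was described in \cite{Di15,Je16}, and the question of what should happen when attractivity is lost is the subject of \cite{DiEl16}. Phase randomisation at a different singularity, the two-fold, was studied in \cite{SiJe16}. We know of no earlier proof of \eqref{eq:main}, or of Theorems \ref{th:range} and \ref{th:exit}.

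Theorem \ref{th:pdf} is proved in \S\ref{sec:PROOF}, with some calculations left to Appendices \ref{sec:FAST} and \ref{sec:EXP}. In \S\ref{sec:BEH} we specialise to one manifold and prove Theorem \ref{th:range}. In \S\ref{sec:EXIT} we prove Theorem \ref{th:exit} and give an example, and \S\ref{sec:CONC} discusses what remains open. Throughout, $c$ and $C$ are positive constants that do not depend on $\ee$.

\section{Proof of Theorem \ref{th:pdf}}
\label{sec:PROOF}

\subsection{A Lyapunov function}

\begin{lemma}
\label{le:U}
The attracting points form an open set. Let $\cK$ be a compact subset of it. After changing $\phi$ outside a neighbourhood of $\{0\}\times\cK$, and $F$ on a null set of directions, there is a function $U(x,y)$, smooth for $x\ne0$, with
\[
c|x|\le U\le C|x|,\quad |\nabla U|\le C,\quad |\nabla^2U|\le C/|x|,\quad
\phi\cdot\nabla_xU\le-c,\quad f\cdot\nabla U\le-c .
\]
For small $|x|$ it is homogeneous of degree one in $x$.
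\end{lemma}

\begin{proof}
Fix an attracting point $y_j$. The frozen system is invariant under a common scaling of $X$ and time, so its origin is globally asymptotically stable. By the converse Lyapunov theorem of \cite{ClLe98}, there is a smooth, proper, positive definite $V_0$ with $\nabla V_0(X)\cdot v<0$ for all $X\ne0$ and all $v$ in the Filippov set at $X$. Let $\vartheta$ be smooth, equal to $0$ on $[0,1]$ and $1$ on $[2,\infty)$, with $\vartheta'>0$ in between. Following Rosier \cite{Ro92}, put
\[
U_j(X)=\int_0^\infty\vartheta\big(V_0(\kappa X)\big)\,\kappa^{-2}\,d\kappa .
\]
This function is homogeneous of degree one, is smooth and positive for $X\neq0$, and also has $\nabla U_j\cdot v<0$. After multiplying it by a constant, compactness gives $\phi(\omega,z)\cdot\nabla U_j(\omega)\le-1$ for almost every $\omega$ and all $z$ near $(0,y_j)$. In particular, points near $y_j$ are attracting.

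Combine finitely many $U_j$ by a partition of unity in $y$, using $|x|$ away from $\cK$. This gives $U_0(x,y)$, homogeneous in $x$, with $\phi\cdot\nabla_xU_0\le-1$ on a neighbourhood of $\{0\}\times\cK$. Let $\vartheta_1(z)$ be a cutoff that equals $1$ near $\{0\}\times\cK$ and is supported in that neighbourhood and in $\{|x|<\delta\}$. Replace $\phi$ by $\vartheta_1\phi-(1-\vartheta_1)\omega$, and replace $F$ by $(-\omega,0)$ on the exceptional directions. Since $\omega\cdot\nabla_xU_0=U_0/|x|$, we now have $\phi\cdot\nabla_xU_0\le-2c$ everywhere, with $c$ independent of $\delta$. Put
\[
U=\big(1-\vartheta(|x|/\delta)\big)U_0+\vartheta(|x|/\delta)\,C_0|x|,\qquad C_0=\sup U_0/|x| .
\]
Where $|x|\ge\delta$ we have $\phi=-\omega$, and the radial derivative of $U$ is at least that of $U_0$. Hence $\phi\cdot\nabla_xU\le-2c$. Also $|\nabla_yU|\le C\delta$, so $f\cdot\nabla U\le-c$ when $\delta$ is small.
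\end{proof}

We work with the modified system, and remove the modification at the end of \S\ref{sub:PATH}. In the variables $X=x/\ee$ and $y$, its generator is $\cA=\ee^{-1}L+\cB+\ee\cC$, where
\begin{equation}
L=\tfrac12\alpha:\nabla_X^2+\phi\cdot\nabla_X,\qquad
\cB=\psi\cdot\nabla_y+\beta:\nabla_X\nabla_y,\qquad
\cC=\tfrac12\gamma:\nabla_y^2 .
\end{equation}
All coefficients are evaluated at $(\ee X,y)$. Thus $L$ depends on the parameters $y$ and $\ee\in[0,1]$, and equals $L_y$ when $\ee=0$. Let $P_t$ be the semigroup of $\cA$, and put $w_n(X)=(1+|X|)^n$.

Let $V(X,y)$ be a smooth positive function of $U(\ee X,y)/\ee$ that is constant near $X=0$ and equals $\re^{\kappa U/\ee}$ for large $|X|$. For large $|X|$, both $LV$ and $\ee\cA V$ are at most $\kappa V(-c+C\kappa+C/|X|)$. So, for a small fixed $\kappa$,
\begin{equation}
LV\le-cV+C,\qquad \ee\cA V\le-cV+C,\qquad c\,\re^{c|X|}\le V\le C\re^{C|X|}.
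\label{eq:V}
\end{equation}
Therefore $P_tV\le\re^{-ct/\ee}V+C$. We use this when $|X|$ is at most a small multiple of $t/\ee$, and otherwise we use only that the coefficients are bounded. This gives, for some $c_0>0$ and every $n$,
\begin{equation}
P_tw_n\le C_nw_n\ \text{ everywhere},\qquad P_tw_n\le C_n\ \text{ for }|X|\le c_0t/\ee .
\label{eq:mom}
\end{equation}
Since $V-Ct/\ee$ is a supermartingale, the solution with $X(0)=0$ also satisfies
\begin{equation}
{\rm Prob}\Big(\sup_{t\le T}|X(t)|\ge r\Big)\le C\ee^{-1}\re^{-cr}.
\label{eq:sup}
\end{equation}

\subsection{The fast operator}

Fix $p>k+m+2$. Let $\cE_n$ be the space of functions of $X$ whose $L^p$ norm on the unit ball about $X$ is $O(w_n(X))$. Define $\cW_n$ in the same way with $W^{2,p}$ in place of $L^p$. Functions in $\cW_n$ and their gradients are pointwise $O(w_n)$. The following lemma is proved in Appendix \ref{sec:FAST}.

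\begin{lemma}
\label{le:R}
The operator $L$ has a unique, positive stationary density $\rho_\ee(\cdot,y)$. Put $\Pi g=\int g\rho_\ee\,dX$. There is an operator $R:\cE_n\to\cW_{n+1}$ such that
\begin{equation}
LR=1-\Pi,\qquad RL=1-\Pi,\qquad \Pi R=R\Pi=0,\qquad \Pi L=L\Pi=0 .
\label{eq:alg}
\end{equation}
Both $\Pi$ and $R$ are smooth in $y$. Each of their $y$-derivatives maps $\cE_n$ into $\cW_{n+l}$, with $l$ depending only on its order, uniformly in $y$ and $\ee$. In the same sense, $\Pi$ and $R$ differ by $O(\ee)$ from their values at $\ee=0$.
\end{lemma}

Put $\chi=-R\psi$ and $M=D_2+(\nabla_X\chi)D_1$, and let $\Omega_\ee=\Pi\psi$ and $\Gamma_\ee=\Pi(MM^\tr)$. These last two functions are smooth, with bounded derivatives. At $\ee=0$ they are $\Omega$ and $\Gamma$, and they differ from these by $O(\ee)$. As $M=[\nabla_X\chi\,|\,{\rm Id}]D$, the matrix $\Gamma_\ee$ is uniformly positive definite. This proves the first assertion of the theorem.

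\subsection{Sample paths}
\label{sub:PATH}

Let $g(X,y)$ and its $y$-derivatives have polynomial growth in $X$. It\^o's formula for $\ee Rg$ gives
\begin{equation}
\int_0^t(g-\Pi g)\,ds=-\sqrt\ee\int_0^t(\nabla_XRg)D_1\,dW+E(t).
\label{eq:ito}
\end{equation}
The remainder $E$ consists of the boundary terms $\ee Rg$, the integral of $\ee(\cB+\ee\cC)Rg$, and a martingale of order $\ee^{3/2}$. By \eqref{eq:mom} and \eqref{eq:sup}, $\bE\sup_{t\le T}|E|^2=o(\ee)$. Taking $g=\psi$, we get
\begin{equation}
y(t)=y_0+\int_0^t\Omega(y)\,ds+\sqrt\ee\int_0^tM\,dW+E(t),
\label{eq:y}
\end{equation}
with a remainder of the same size. Gronwall's and Doob's inequalities give $\bE\sup|y-y_S|^2\le C\ee$.

Taking $g=MM^\tr$ in \eqref{eq:ito} shows that $\int_0^tMM^\tr ds\to\int_0^t\Gamma(y_S)\,ds$ in probability. By the martingale central limit theorem, $\int M\,dW$ converges in law to $\int\Gamma(y_S)^{1/2}dW$. Now linearise \eqref{eq:y} about $y_S$. The solution of the linearised equation depends continuously on its forcing, so (i) follows.

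Take $\cK=y_S([0,T])$. By the estimates above, the solution leaves a fixed neighbourhood of $\{0\}\times\cK$ with probability $O(\ee)$. So the modification in Lemma \ref{le:U} changes its law by $O(\ee)$ in total variation, which affects neither (i) nor (ii).

\subsection{The transitional PDF}

For (ii) we must handle test functions that are merely bounded. We compare $P_t$ with a second exact semigroup. On functions of $y$, define
\begin{equation}
\bar\cA=\bar\cB+\ee\bar\cC,\qquad \bar\cB=\Pi\cB\Pi,\qquad \bar\cC=\Pi(\cC-\cB R\cB)\Pi .
\end{equation}
The coefficient of $\partial_{y_i}\partial_{y_j}$ in $\bar\cC$ is $\Pi(\frac12\gamma_{ij}+\psi_i\chi_j+\sum_l\beta_{li}\partial_{X_l}\chi_j)$. From $\Pi L(\chi_i\chi_j)=0$ and $\Pi\chi=0$ we have $\Pi(\psi_i\chi_j+\psi_j\chi_i)=\Pi(\alpha\nabla\chi_i\cdot\nabla\chi_j)$. Hence
\begin{equation}
\bar\cA=(\Omega_\ee+\ee\Omega'_\ee)\cdot\nabla+\tfrac\ee2\,\Gamma_\ee:\nabla^2,
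\label{eq:Abar}
\end{equation}
where $\Omega_\ee'$ is smooth and bounded, with bounded derivatives. Let $Q_t$ be the Markov semigroup of $\bar\cA$, and put $G_t=Q_t\Pi$. Since $\Pi$ fixes functions of $y$, we have $G_sG_t=G_{s+t}$. The next three lemmas are proved in Appendix \ref{sec:EXP}.

\begin{lemma}
\label{le:gauss}
Let $\ee\le t\le T$, and compute $y_S$ and $\Theta$ from an arbitrary initial point $y$. The kernel of $G_t$ at $(X,y)$ is within $C\sqrt{\ee t}$, in total variation, of the product of $\rho(\cdot,y_S(t))$ and the Gaussian law with mean $y_S(t)$ and covariance $\ee\Theta(t)$.
\end{lemma}

\begin{lemma}
\label{le:sides}
There is $n\ge1$ such that, for $|g|\le1$ and $\ee\le t\le T$,
\[
|(P_t-G_t)G_tg|+|G_t(P_t-G_t)g|\le C\sqrt{\ee/t}\;w_n .
\]
\end{lemma}

With this $n$, let $\delta(t)$ be the supremum of $|(P_t-G_t)g|/w_n$ over all $(X,y)$ and all Borel $g$ with $|g|\le1$.

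\begin{lemma}
\label{le:start}
Let $\eta>0$. For all sufficiently large $N$ there is $\ee_0>0$ such that $\delta(t)\le\eta$ whenever $\ee\le\ee_0$ and $N\ee\le t\le2N\ee$.
\end{lemma}

We turn this qualitative statement into a rate by a recursion, in the spirit of Bolthausen's inductive method \cite{Bo84}. We have
\[
P_{2t}-G_{2t}=(P_t-G_t)^2+(P_t-G_t)G_t+G_t(P_t-G_t).
\]
Let $|P_t-G_t|$ be the variation of the signed kernel, and let $|g|\le1$. If $|X|\le c_0t/\ee$, the Cauchy-Schwarz inequality and \eqref{eq:mom} give
\[
|(P_t-G_t)^2g|\le\delta(t)\,|P_t-G_t|w_n
\le\delta(t)\big(\delta(t)w_n\big)^{1/2}\big((P_t+G_t)w_n^2\big)^{1/2}\le C\delta(t)^{3/2}w_n .
\]
If $|X|>c_0t/\ee$, the left side is at most $4\le C(\ee/t)w_n$. Together with Lemma \ref{le:sides}, this yields
\begin{equation}
\delta(2t)\le C_1\delta(t)^{3/2}+C_1\sqrt{\ee/t},\qquad \ee\le t\le T .
\label{eq:rec}
\end{equation}

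Choose $\eta$ with $C_1\sqrt\eta\le\frac12$. Then take $N$ as in Lemma \ref{le:start}, with $C_1/\sqrt N\le\eta/2$. By induction on dyadic intervals, $\delta(t)\le\eta$ for $N\ee\le t\le T$. Hence $d(t)=\delta(t)\sqrt{t/\ee}$ satisfies $d(2t)\le d(t)/\sqrt2+\sqrt2\,C_1$ on this range, and so it is bounded. Thus $\delta(t)\le C\sqrt{\ee/t}$. This bound is trivial if $t<N\ee$ or $\ee>\ee_0$. Evaluating at $(0,y_0)$ and applying Lemma \ref{le:gauss} gives \eqref{eq:main}, because $\sqrt{\ee t}\le T\sqrt{\ee/t}$. \hfill$\Box$

\section{The behaviour of the selected vector field}
\label{sec:BEH}

\subsection{A single switching manifold}
\label{sub:ONE}

Let $k=1$, with $(a,b)=(a_L,b_L)$ for $X<0$ and $(a,b)=(-a_R,b_R)$ for $X>0$, where $a_L,a_R>0$. Then $\rho$ is proportional to $\re^{2a_LX/\alpha}$ for $X<0$ and to $\re^{-2a_RX/\alpha}$ for $X>0$. Also
\[
\Omega=\frac{a_Lb_R+a_Rb_L}{a_L+a_R},\qquad \chi=\kappa X+{\rm const},\qquad \kappa=\frac{b_R-b_L}{a_L+a_R}.
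\]
So \eqref{eq:main} justifies the long time approximation of \cite{SiKu12}.

This case also shows that the error is sharp. Take $m=1$, $D={\rm Id}$, and constant coefficients with $a_L\ne a_R$ and $b_L\ne b_R$. Then $y-y_S+\kappa x=\sqrt\ee(\kappa W_1+W_2)$ exactly, so this quantity is positive with probability $\frac12$. Under the product density in \eqref{eq:main}, it is the sum of a centred Gaussian of variance $\ee\Gamma t$ and an independent copy of $\ee\kappa X$, where $X$ has density $\rho$. The mean of $\rho$ is not zero. So when $t/\ee$ is large, the probability that the sum is positive differs from $\frac12$ by at least $c\sqrt{\ee/t}$.

\subsection{Proof of Theorem \ref{th:range}}

The weights are positive because $\rho$ is, and $\Pi LX=0$ gives $\sum\lambda_\sigma a^\sigma=0$. Analyticity is shown at the end of Appendix \ref{sec:FAST}.

Let $k=2$ and let the point be nodal. The four vectors $a^\sigma$ lie in four different open quadrants, so they are not collinear. Hence $\Delta$ is a segment. It contains positive weights, so its endpoints are exactly its points with a zero coordinate.

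The vector $e=a^{--}-a^{++}$ has positive entries. Take $\alpha=ee^\tr+\eta\,{\rm Id}$ with $0<\eta\le1$. We claim that
\begin{equation}
\min(\lambda_{+-},\lambda_{-+})\le C\sqrt\eta .
\label{eq:end}
\end{equation}
Let $n=(e_2,-e_1)$, so that $n\cdot a^{++}=n\cdot a^{--}$. Suppose that this number is nonnegative; otherwise use $-n$ and exchange the roles of $(+,-)$ and $(-,+)$. The half-plane $\{n\cdot X<0\}$ contains the quadrant $(-,+)$ and misses $(+,-)$. So $n\cdot a\ge0$ on this half-plane, and $n\cdot a\ge c$ on $(-,+)$. The diffusion coefficient of $n\cdot X$ is $\eta|n|^2$. Apply $\Pi Lg=0$ to $g(n\cdot X)$, where $g'(u)=\min(1,u^-/\delta)$. This gives
\[
c\,\rho\big(X_1<0<X_2,\ n\cdot X<-\delta\big)\le\frac{\eta|n|^2}{2\delta}.
\]
The rest of the quadrant $(-,+)$ lies in the strip $|X_1|\le\delta/e_2$. Apply $\Pi Lg=0$ to $g(X_1)$, where $g''$ is the indicator function of this strip and $g'(0)=0$. Since $\alpha_{11}\ge e_1^2$, the strip has mass at most $C\delta$. Taking $\delta=\sqrt\eta$ proves \eqref{eq:end}.

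So the closure of the set of selected weights contains a point with $\lambda_{+-}\lambda_{-+}=0$. Reflecting $X_2$, it also contains a point with $\lambda_{++}\lambda_{--}=0$. No point of $\Delta$ has both properties: it would be supported on two adjacent quadrants, on which one component of $a$ has a fixed sign. These two points are therefore the two endpoints of $\Delta$. The set of selected weights is connected and avoids the endpoints, so it is the open segment.

For $k\ge3$ take $a^\sigma=-\sigma$. For every $\alpha$, the symmetry $X\mapsto-X$ gives $\sum\lambda_\sigma\sigma_1\sigma_2\sigma_3=0$. The weights $2^{-k}(1+\sigma_1\sigma_2\sigma_3)$ belong to $\Delta$ and give this sum the value $1$. \hfill$\Box$

\section{An application to exit from sliding motion}
\label{sec:EXIT}

Here we prove Theorem \ref{th:exit}. We work in a small neighbourhood $\cU$ of $(0,y_*)$. A dot denotes the derivative along $f$, and we call $a\cdot\nabla_x$ the frozen derivative. Put $\xi=(x_1^+,x_2^+,x_1^-,x_2^-)$.

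\subsection{Coordinates and outgoing orbits}
\label{sub:COORD}

At $y_*$ the frozen orbits are closed polygons. The frozen derivative maps the four-dimensional space of linear functions of $\xi$ to the four-dimensional space of functions that are constant on each quadrant. Its kernel is spanned by a function $r_0$, with positive coefficients, whose level sets are the polygons. Its range does not contain $1$, because a derivative integrates to zero around a closed orbit. So for $y$ near $y_*$, and any $g$ that is constant on each quadrant, we can solve
\begin{equation}
a\cdot\nabla_xu=\bar g(y)-g
\label{eq:cohom}
\end{equation}
for a number $\bar g$ and a linear function $u$ of $\xi$, both smooth in $y$. Here $\bar g(y_*)=\sum\lambda_j^*g_j$. In the same way, $r_0$ extends to nearby $y$ so that $a\cdot\nabla_xr_0=\nu_0(y)$ is independent of $x$.

Let $\theta\in\bR/\bZ$ be the angle obtained by integrating $\mu_0(y)/r_0$ along frozen orbits from the positive $x_1$-axis, with $\mu_0>0$ chosen so that one turn gives $1$. It is homogeneous of degree zero in $x$. Integrating the frozen derivative of $\log r_0$ over one turn gives $\nu_0/\mu_0=\log\Lambda$.

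Solve \eqref{eq:cohom} with $g=b$, and put $\hat y=y+u$. Then $\dot{\hat y}=\bar b(\hat y)+O(|x|)$, and $\bar b(y_*)=\Omega_*$. The field $\bar b$ is transverse to $\{\Lambda=1\}$. So there are coordinates $(s,\zeta)\in\bR\times\bR^{m-1}$ for $\hat y$, centred at $y_*$, in which $\bar b=\partial_s$ and $\{\Lambda=1\}=\{s=0\}$.

Next, $\dot r_0=\nu_0(\hat y)+g_1+O(|x|^2)$, where $g_1$ is linear in $x$ on each quadrant. The frozen derivative maps the eight-dimensional space of continuous, piecewise-quadratic forms in $x$ to the eight-dimensional space of such functions $g_1$. At $y_*$ its kernel is spanned by $r_0^2$, and its range does not contain $r_0$. So there are a form $u_2$ and a number $\nu_1$, smooth in $y$, with $a\cdot\nabla_xu_2=\nu_1r_0-g_1$. Put $r=(r_0+u_2)\exp(-\int_0^s\nu_1\,ds)$. Then $r$, $s$ and $\zeta$ are smooth functions of $(\xi,y)$, $r$ is comparable to $|x|$, and
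\begin{equation}
\dot r=\nu(s,\zeta)+O(r^2),\qquad \dot s=1+O(r),\qquad \dot\zeta=O(r),\qquad
\dot\theta=\frac{\mu(s,\zeta)}r+O(1).
\label{eq:nf}
\end{equation}
Here $\mu>0$ and $\nu/\mu=\log\Lambda$, so $\nu(0,\zeta)=0$ and $\partial_s\nu>0$.

Define $H(s,\zeta)=\int_0^s\nu\,ds$, which is at least $2c_*s^2$ for some $c_*>0$. Put $I=r-H$, so that $\dot I=O(r^2+r|s|)$. Fix a small $s_1>0$. On the region $0<s<s_1$, $|I|\le c_*s^2$, define
\begin{equation}
\Psi(I,s,\zeta)=\int_s^{s_1}\frac{\mu(u,\zeta)}{I+H(u,\zeta)}\,du+{\rm const},\qquad \Phi=\theta+\Psi .
\end{equation}
Expanding the integrand, and choosing the constant suitably, we have $\Psi(0,s,0)=A/s+B\log s+O(s)$. This defines $B$.

Write $g\in S^n$ if $\partial_I^i\partial_s^j\partial_\zeta^lg=O(s^{n-2i-j})$ on this region for all $i,j,l$. Then $r\in S^2$ and $\Psi\in S^{-1}$, and smooth functions of $(r,s,\zeta)$ lie in $S^0$. Since $\partial_s\Psi=-\mu/r$, \eqref{eq:nf} gives
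\begin{equation}
\dot\Phi=O(1)+O(s^{-3})\,\dot I+O(s^{-1})\,\dot\zeta=O(1).
\label{eq:Phidot}
\end{equation}

Along an outgoing orbit, integration of \eqref{eq:nf} gives $s=t+O(t^3)$, $\zeta=O(t^3)$ and $I=O(t^4)$. So $\Phi$ converges as $t\to0$, and $\Psi=A/t+B\log t+O(t)$. As $\theta=0$ on $\{x_2=0,\,x_1>0\}$, the phase exists and equals $\lim\Phi$. To obtain an orbit with phase $\theta_0$, start solutions at $s=1/n$ with $I=0$, $\zeta=0$ and $\Phi=\theta_0$. They satisfy the same bounds uniformly in $n$, so by \eqref{eq:Phidot} any limit of them is such an orbit.

For uniqueness we use the return map to $\{x_2=0,\,x_1\ge0\}$. All crossings are transverse, so it is a smooth map of $(r,s,\zeta)$ up to $r=0$. One turn takes time $O(r)$. So the increments of $s$, $\zeta$ and $I$ over a turn are smooth functions of sizes $O(r)$, $O(r^2)$ and $O(r^3+r^2|s|)$. Let $s'$ be the new value of $s$. The integral $\int_s^{s'}\mu/(I+H)\,du$ is also a smooth function of $(r,s,\zeta)$, because both $s'-s$ and the denominator are $r$ times a smooth positive function. It equals $1+O(r)$ by \eqref{eq:nf}. Therefore, for $|I|\le c_*s^2/2$ and small $s$,
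\begin{equation}
\text{the increments of $I$, $\zeta$, $\Phi$ over a turn lie in $S^5$, $S^4$, $S^2$, respectively.}
\label{eq:incr}
\end{equation}

Take two outgoing orbits with the same phase. Lift $\theta$ to $\bR$ on each so that $\Phi$ has the same limit, and compare the orbits where $\theta=-n$. There $s\sim A/n$. Denote differences by $\delta$, and put
\[
m_n=|\delta\Phi|+n^3|\delta I|+n|\delta\zeta| .
\]
This sequence is bounded. Since $\delta\Psi=\delta\Phi$ and $|\partial_s\Psi|\ge cn^2$, we have $|\delta s|\le Cn^{-2}m_n$. Hence $|\delta g|\le Cn^{-l-1}m_n$ for $g\in S^l$. The differences $\delta I$, $\delta\zeta$ and $\delta\Phi$ tend to zero, so we may sum the increments \eqref{eq:incr} from infinity. This gives $m_n\le Cn^{-2}\sup_{j\ge n}m_j$, and so $m_n=0$ for large $n$. Off $\Sigma$, solutions are unique in both directions of time, so the two orbits coincide. This proves (i).

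\subsection{Passage through the exit point}

Let $\ell=\ell_1+\ell_2$, where $\ell_j$ is the semimartingale local time of $x_j$ at zero. If $u$ is a smooth function of $(\xi,y)$, the It\^o-Tanaka formula gives
\begin{equation}
du=\dot u\,dt+O(\ee)\,dt+O(d\ell)+\sqrt\ee\,\nabla u\,D\,dW .
\label{eq:tanaka}
\end{equation}
For $u=r$ the local time term is at least $c\,d\ell$, because $r_0$ has positive coefficients.

We need one estimate for $\ell$. Let $t\ge\ee$, and let $\tau\le\tau'\le\tau+t$ be stopping times between which $z$ stays in $\cU$. Then
\begin{equation}
\bE\int_\tau^{\tau'}r\,d\ell\le C\ee\big(t+\bE[r(\tau);\tau<\tau']\big).
\label{eq:lt}
\end{equation}
To see this, note that $\phi_1\le-c$ where $x_2>0$. Put $g=\ee\,x_2^+\exp(-\kappa x_1^-/\ee)$, with $\kappa>0$ so small that $\phi_1+\kappa\alpha_{11}/2\le0$ there. Up to a martingale,
\[
dg\le-\tfrac\kappa2\,x_2^+\,d\ell_1+C\ee\,(dt+d\ell).
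\]
Also $0\le g\le C\ee r$, and Tanaka's formula gives $\bE[\ell(\tau')-\ell(\tau)]\le Ct$. This bounds $\bE\int x_2^+d\ell_1$. The other three half-manifolds are treated in the same way, which proves \eqref{eq:lt}.

Below, $\fe$ denotes any term that is $O(\sqrt\ee)$ in probability, uniformly in time. The stochastic integrals in \eqref{eq:tanaka} are such terms.

{\em Before the exit point.} Start the clock at $t_*-\delta$, with $\delta$ small. By Theorem \ref{th:pdf}, with probability tending to one we then have $r\le\sqrt\ee$ and $-C\delta\le s<0$. Let $\tau_*$ be the first later time at which $s=0$. Until $\tau_*$ we have $\nu\le0$, so up to a martingale
\[
d(r^2)\le C(r^2+\ee)\,dt+Cr\,d\ell .
\]
Stop the process also when it leaves $\cU$ or one unit of time has passed. By \eqref{eq:lt} and Gronwall's inequality, $\bE r^2\le C\ee$ at every earlier stopping time, and so $r=\fe$. The equation for $r$ now gives $\ell(t)\le C\int_0^t|s|\,dt+\fe$. As $|s|$ is small in $\cU$, the equation for $s$ gives $s(t)\ge s(0)+t/2-\fe$. So with probability tending to one, $s$ vanishes within time $C\delta$, before $z$ can leave $\cU$. Since $\delta$ is arbitrary, in the original clock
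\begin{equation}
\tau_*\to t_*,\qquad z(\tau_*)\to(0,y_*)\quad\text{in probability},\qquad r(\tau_*)=\fe .
\label{eq:before}
\end{equation}

{\em After the exit point.} Now start the clock at $\tau_*$, and let $t\le t_1$, with $t_1$ small. With probability tending to one, $z$ stays in $\cU$. From \eqref{eq:nf}, \eqref{eq:tanaka} and Gronwall's inequality,
\[
r(t)\le C\big(t^2+\ell(t)\big)+\fe,\qquad |s(t)-t|\le C\big(t^3+\ell(t)\big)+\fe .
\]
Insert these bounds in the equation for $r$, and use $\nu(s,\zeta)\ge ct-C|s-t|$ and the sign of the local time term. For small $t_1$ this gives
\[
r(t)\ge c\big(t^2+\ell(t)\big)-\fe .
\]
So the local time accumulated up to the last moment at which $r\le\sqrt\ee$ is $\fe$. The local time accumulated afterwards is at most $\ee^{-1/2}\int r\,d\ell$, which is $\fe$ by \eqref{eq:lt}. We conclude that, for $t\le t_1$,
\begin{equation}
\ell=\fe,\qquad s=t+O(t^3)+\fe,\qquad \zeta=\zeta(0)+O(t^3)+\fe,\qquad I=O(t^4)+\fe .
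\label{eq:after}
\end{equation}

The laws of $z$ are tight, and their limit points are carried by Filippov solutions (cf.\ \cite{BuOu09}). By Theorem \ref{th:pdf}, \eqref{eq:before} and \eqref{eq:after}, every limit point follows $y_S$ until $t_*$ and an outgoing orbit afterwards. It remains to find the law of the phase.

\subsection{The distribution of the phase}

Fix $\kappa>0$ and put $t_0=\kappa\ee^{1/5}$. Stop the process if, after $t_0$, one of the terms $\fe$ in \eqref{eq:after} exceeds $\ee^{9/20}$. The probability of this tends to zero. As $\ee^{9/20}=o(t_0^2)$, for $t_0\le t\le t_1$ the process lies in the region where $\Phi$ is defined, with $s$ comparable to $t$ and $r$ comparable to $t^2$.

Locally $\Phi$ is a smooth function of $(\xi,y)$, with first derivatives $O(t^{-3})$ and second derivatives $O(t^{-5})$. By the It\^o-Tanaka formula and \eqref{eq:Phidot},
\[
\Phi(t)=\Phi(t_0)+Z(t)+O(t)+O\big(\ee t_0^{-4}\big)+O\Big(\int_{t_0}^tu^{-3}\,d\ell(u)\Big),
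\qquad Z(t)=\sqrt\ee\int_{t_0}^t\nabla\Phi\,D\,dW .
\]
Applying \eqref{eq:lt} on dyadic time intervals shows that the local time integral has expectation $O(\ee t_0^{-4})$. This tends to zero, so
\begin{equation}
\Phi(t)=\Phi(t_0)+Z(t)+O(t)+o(1)\quad\text{in probability}.
\label{eq:Z}
\end{equation}

We next show that the quadratic variation of $Z$ has a deterministic limit. We have $\nabla\Phi=\partial_I\Psi\,\nabla r+O(t^{-2})$. Fix $N>1$. On $[t_0,Nt_0]$ we have $I=o(t^2)$, $s/t\to1$ and $\zeta\to0$. Hence $\partial_I\Psi=-(K+o(1))t^{-3}$ for a constant $K>0$. Also $|\nabla r\,D|^2=g+o(1)$, where $g$ is a positive constant on each quadrant. Apply \eqref{eq:tanaka} to the solution of \eqref{eq:cohom} for this $g$. By \eqref{eq:after},
\[
\int_{t_0}^t\big(g-\bar g(y)\big)\,dt=O(t_0^2)+\fe=o(t_0),\qquad t_0\le t\le Nt_0 .
\]
Times after $Nt_0$ contribute at most $C(N\kappa)^{-5}$ to the quadratic variation. Letting $\ee\to0$ and then $N\to\infty$, we find that for each fixed $t\in(0,t_1]$,
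\[
\langle Z\rangle(t)\to v=\frac{K^2\,\bar g(y_*)}{5\kappa^5}\quad\text{in probability}.
\]

Let $j\ne0$ be an integer. The process $\exp(2\pi\ri jZ+2\pi^2j^2\langle Z\rangle)$, stopped when $\langle Z\rangle=2v$, is a bounded martingale. Multiply it by $\re^{2\pi\ri j\Phi(t_0)}$, take expectations, and use \eqref{eq:Z}. This gives
\[
\limsup_{\ee\to0}\big|\bE\,\re^{2\pi\ri j\Phi(t)}\big|\le\re^{-2\pi^2j^2v}+C|j|t .
\]
The constant $C$ does not depend on $\kappa$, so letting $\kappa\to0$ removes the first term. For any limit point of $z$, the value $\Phi(t)$ differs from the phase $\theta_0$ by $O(t)$. Letting $t\to0$, we get $\bE\,\re^{2\pi\ri j\theta_0}=0$. So the phase is uniform. By (i) this determines the limit point, and (ii) follows. \hfill$\Box$

\subsection{A simple example}

For $|y|\le\frac34$, consider
\[
f=\big(-\sgn x_2+y\sgn x_1,\ \ \sgn x_1+y\sgn x_2,\ \ 1\big),\qquad y_0=-\tfrac12 .
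\]
Here $\Lambda=(1+y)^4/(1-y)^4$, so $y_*=0$ is a spiral exit point with $A=\frac14$. Off $\Sigma$, the derivative of $|x_1|+|x_2|$ is $2y$. Filippov's convention allows a solution to stay on $\Sigma$ beyond $y=0$ and to leave later. Theorem \ref{th:exit} rules this out. For every admissible $D$, the zero-noise limit leaves at time $\frac12$ and spirals out on the surface $|x_1|+|x_2|=y^2$ with a uniform phase.

\section{Discussion}
\label{sec:CONC}

On an attracting intersection, a given noise removes the ambiguity in Filippov's convention. The resulting velocity is analytic in the parameters, in contrast to the jitter reported for hysteresis, delay and discretisation in \cite{JeKa18}. But by Theorem \ref{th:range}, at a nodal intersection of two manifolds no formula for the sliding velocity that involves only the drift can hold for all noises, unless Filippov's set of velocities is a single point. The covariance has to be part of the model.

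At a spiral exit point the situation is reversed: the limit is random, and once $y_*$ is known it does not depend on the covariance. The slow passage through $\Lambda=1$ is what makes this possible. For a random walk in a fixed expanding spiral, the fluid limit from the origin generally does not exist \cite{PoSp02}. In our setting the orbit makes of order $\ee^{-1/5}$ turns after the noise has randomised its phase.

Several questions are left open. We have assumed that $DD^\tr$ is nondegenerate, whereas in some relay models the noise has rank one. Attractivity is sufficient for Theorem \ref{th:pdf}, but we do not claim that it is necessary. We have treated only the spiral type of exit, and not exits along a single manifold or directly into a quadrant. Finally, for $k\ge3$ we have not described the set of selected weights.

\appendix

\section{Estimates for the fast operator}
\label{sec:FAST}

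We use the following standard facts about diffusions with bounded measurable drift and a bounded, Lipschitz, uniformly elliptic covariance. Their constants depend only on these bounds.
\begin{itemize}
\item On bounded time intervals, the transition density has two-sided Gaussian bounds, and it is locally H\"older continuous for positive times \cite{Ar68}.
\item The expected integral of $|g|$ over a unit of time, for $g$ supported in a unit ball, is at most $C\|g\|_{L^p}$. It\^o's formula holds for functions that are locally in $W^{2,p}$ or $W^{1,2}_p$ \cite{Kr80}.
\item The elliptic and parabolic equations are solvable in these Sobolev spaces, with interior estimates \cite{Kr08}.
\end{itemize}

\begin{proof}[Proof of Lemma \ref{le:R}]
The drift inequality \eqref{eq:V} and the Gaussian lower bound are the hypotheses of Harris' theorem \cite{HaMa11}. It gives a unique stationary law, which has a positive density, and uniformly in $y$ and $\ee$,
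\begin{equation}
|\re^{sL}g-\Pi g|\le C\re^{-cs}\,V\sup|g/V| .
\label{eq:harris}
\end{equation}
A unit ball at distance $d$ is reached in unit time with probability at most $C\re^{-cd^2}$. Summing the second fact above over unit balls shows that $g_1=\int_0^1\re^{sL}g\,ds$ satisfies $|g_1|\le Cw_n\|g\|_{\cE_n}$. In particular $\Pi g=\Pi g_1$ is bounded on $\cE_n$. Put
\[
Rg=-\sum_{j\ge0}\big(\re^{jL}g_1-\Pi g\big)=-\int_0^\infty\big(\re^{sL}g-\Pi g\big)\,ds .
\]
For $j\le C(1+|X|)$ each term is $O(w_n)$, as the coefficients are bounded. By \eqref{eq:harris} the remaining terms have a bounded sum. So $|Rg|\le Cw_{n+1}\|g\|_{\cE_n}$.

By the strong Markov property, $Rg$ agrees on each ball with a solution of $Lu=g-\Pi g$. The interior estimate then places it in $\cW_{n+1}$. The other identities in \eqref{eq:alg} follow from It\^o's formula and \eqref{eq:harris}.

If primes denote a second value of the parameters, then \eqref{eq:alg} gives
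\begin{equation}
\Pi-\Pi'=\Pi(L'-L)R',\qquad R-R'=R(L'-L)R'-(\Pi-\Pi')R' .
\label{eq:res}
\end{equation}
The map $y\mapsto L$ is smooth, with bounded derivatives, into the operators from $\cW_n$ to $\cE_n$. So $\partial\Pi=-\Pi(\partial L)R$ and $\partial R=-R(\partial L)R+\Pi(\partial L)R^2$, and higher derivatives follow by induction. The difference between $L$ and its value at $\ee=0$ maps $\cW_n$ to $\cE_{n+1}$ with norm $O(\ee)$. By \eqref{eq:res}, this gives the last assertion.
\end{proof}

For the analyticity in Theorem \ref{th:range}, let $L'$ be the generator of \eqref{eq:frozen} at given values of $(a^\sigma,\alpha)$, and let $V$ be its Lyapunov function. The same $V$ serves for all nearby values. If the weight $w_n$ is replaced by $V$, then \eqref{eq:harris} shows that $R'$ is bounded with no loss of weight. So $(L'-L)R'$ has small norm for nearby values, and it is affine in $(a^\sigma,\alpha)$. By \eqref{eq:res}, $\Pi=\Pi'\sum_{j\ge0}((L'-L)R')^j$, which is a convergent power series.

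\section{Details of the asymptotic expansion}
\label{sec:EXP}

Write $y$ as the image of $\sqrt\ee\,y'$ under the flow of the drift in \eqref{eq:Abar}. In the variable $y'$, the equation for $Q_t$ is uniformly parabolic, and its coefficients are bounded in $C^\infty$ uniformly in $\ee$. The Gaussian bounds for derivatives of its fundamental solution, in both spatial variables \cite[Ch.~9]{Fr64}, give
\begin{equation}
\|\nabla^jQ_tg\|_\infty+\|Q_t\nabla^jg\|_\infty\le C_j(\ee t)^{-j/2}\|g\|_\infty,\qquad 0<t\le2T .
\label{eq:smooth}
\end{equation}

\begin{proof}[Proof of Lemma \ref{le:gauss}]
Let $n_s$ be the Gaussian density with mean $y_S(s)$ and covariance $\ee\Theta(s)$. It evolves under the linearised generator, which differs from $\bar\cA$ by $c_1\cdot\nabla+c_2:\nabla^2$. With $d=|y-y_S(s)|$,
\[
c_1=O(\ee+d^2),\quad \nabla c_1=O(\ee+d),\quad c_2=O(\ee^2+\ee d),\quad \nabla c_2,\nabla^2c_2=O(\ee).
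\]
For $|g|\le1$, the difference between $\int gn_t$ and $Q_tg$ is
\[
\int_0^t\!\!\int n_s\,\big(c_1\cdot\nabla+c_2:\nabla^2\big)Q_{t-s}g\;dy\,ds .
\]
Under $n_s$, the variable $d$ has size $\sqrt{\ee s}$. For $s\le t/2$ use \eqref{eq:smooth}. For $s\ge t/2$ integrate by parts, so that each derivative of $n_s$ costs a factor $(\ee t)^{-1/2}$. In both cases the inner integral is $O(\sqrt{\ee/t})$, so the total is $O(\sqrt{\ee t})$. Finally, by Lemma \ref{le:R}, $\rho_\ee(\cdot,y)$ is within $C(\ee+|y-y_S(t)|)$ of $\rho(\cdot,y_S(t))$ in $L^1$. The mean of this bound under $n_t$ is $O(\sqrt{\ee t})$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{le:sides}]
We use an operator form of the three-level expansion in \cite{SiKu12}, once on each side. Define
\begin{align*}
J&=\Pi-\ee R\cB\Pi+\ee^2J_2, & J_2&=R\,(\cB R\cB\Pi-\cC\Pi-R\cB\bar\cB),\\
K&=\Pi-\ee\Pi\cB R+\ee^2K_2, & K_2&=(\Pi\cB R\cB-\Pi\cC-\bar\cB\cB R)\,R .
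\end{align*}
By \eqref{eq:alg}, the terms of orders $\ee^{-1}$, $1$ and $\ee$ cancel in the following differences:
\begin{align}
\cA J-J\bar\cA&=\ee^2\big(\cB J_2-\cC R\cB\Pi+R\cB\bar\cC-J_2\bar\cB\big)+\ee^3\big(\cC J_2-J_2\bar\cC\big),\label{eq:J}\\
K\cA-\bar\cA K&=\ee^2\big(K_2\cB-\Pi\cB R\cC+\bar\cC\cB R-\bar\cB K_2\big)+\ee^3\big(K_2\cC-\bar\cC K_2\big).\label{eq:K}
\end{align}
In each line the two brackets are differential operators in $y$, of orders at most three and four. Their coefficients are operators in $X$, which are smooth in $y$ by Lemma \ref{le:R}. Put
\[
h=\ee^2(\ee t)^{-3/2}+\ee^3(\ee t)^{-2},\qquad\text{so that}\quad th\le2\sqrt{\ee/t}\quad\text{for }t\ge\ee .
\]

{\em The first term.} Let $g_s=Q_{t+s}\Pi g$ for $0\le s\le t$. By \eqref{eq:smooth}, $\nabla^jg_s=O((\ee t)^{-j/2})$. The right side of \eqref{eq:J} involves at most one $X$-derivative of a function in the range of $R$. So, for some fixed $n$, we have pointwise
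\[
|(\cA J-J\bar\cA)g_s|\le Chw_n,\qquad |Jg_s-g_s|\le C\sqrt{\ee/t}\,w_n .
\]
It\^o's formula gives $P_tJg_0-Jg_t=\int_0^tP_s(\cA J-J\bar\cA)g_{t-s}\,ds$. By \eqref{eq:mom}, $|P_tg_0-g_t|\le C\sqrt{\ee/t}\,w_n$. The left side is $|(P_t-G_t)G_tg|$.

{\em The second term.} We are bounding the total variation of a measure, so we may take $g\in C_c^\infty$. Put $u_s=P_sg$. The coefficients of $\cA$ are smooth in $y$ and independent of time. By difference quotients and interior estimates, $u_s$ is therefore smooth in $(s,y)$, with values in $\cW_0$, for $s>0$. In the variables $(X,y/\ee,s/\ee)$ the equation is uniformly parabolic with bounded drift. So the interior gradient estimate gives
\[
|u_s|\le1,\qquad |\nabla_Xu_s|\le C\big(1+\sqrt{\ee/s}\big).
\]
Let $v(s)=Q_{2t-s}Ku_s$, so that $v'(s)=Q_{2t-s}(K\cA-\bar\cA K)u_s$. In \eqref{eq:K}, commute all $y$-derivatives to the left. What remains is a set of functionals of $u_s(\cdot,y)$, each bounded by $C\sup(|u_s|+|\nabla_Xu_s|)$. By \eqref{eq:smooth}, $|v'(s)|\le Ch(1+\sqrt{\ee/s})$ for $s\le t$. Hence $|v(t)-v(0)|\le C\sqrt{\ee/t}$.

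The correction terms in $K$ begin by applying $R$, so they need no $X$-derivative of their argument. The same commutation shows that replacing $K$ by $\Pi$ changes $v(0)$ and $v(t)$ by $O(\sqrt{\ee/t})$. After this replacement, $v(t)-v(0)$ becomes $G_t(P_t-G_t)g$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{le:start}]
Since $|(P_t-G_t)g|\le2$, we need only consider initial points $(X,y)$ with $w_n(X)\le2/\eta$. Put $s=t/\ee\in[N,2N]$, and measure the displacement in $y$ in units of $\ee$. We compare both kernels with the law of the frozen pair $(X_s,Y_s)$. Here $X_s$ solves \eqref{eq:frozen} and $Y_s=\int_0^sb\,ds+D_2W_s$, with all coefficients frozen at $(0,y)$. Every estimate below is uniform in the initial point.

First fix $N$. In these units the true and frozen coefficients differ by $O(\ee(1+|X|+|Y|))$. Apply It\^o's formula, along the true process, to the solution of the frozen backward equation. This shows that the two laws differ by $O(\ee)$ on each fixed test function in $C_c^\infty$. Their densities are uniformly H\"older continuous with Gaussian tails, so their $L^1$ distance tends to zero with $\ee$. Also, by Lemma \ref{le:gauss}, the kernel of $G_t$ approaches in total variation the product $\pi_s$ of $\rho(\cdot,y)$ and the Gaussian law with mean $s\Omega(y)$ and covariance $s\Gamma(y)$.

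It remains to show that the law of $(X_s,Y_s)$ approaches $\pi_s$ in total variation as $s\to\infty$. Write $Y_s=S_s+Y'_s$, where
\[
S_s=\int_0^sb\,ds+\beta^\tr\alpha^{-1}D_1W_s .
\]
Then $Y'_s$ is independent of the path of $X$. It is a centred Gaussian with covariance $s\gamma_0$, where $\gamma_0=\gamma-\beta^\tr\alpha^{-1}\beta$ is positive definite. Let $j=s^{1/4}$. Because of this Gaussian term, replacing $S_s$ by $S_{s-j}$ changes the joint law by $O(j/\sqrt s)$. By \eqref{eq:harris}, replacing $X_s$ by an independent variable with density $\rho$ then changes it by $O(\re^{-cj})$.

Finally, $S_s-s\Omega+\chi(X_s)-\chi(X_0)$ is a continuous martingale. By the argument of \S\ref{sub:PATH}, its quadratic variation divided by $s$ tends to $\Gamma-\gamma_0$ in mean. So $(S_{s-j}-s\Omega)/\sqrt s$ converges in law to a centred Gaussian with this covariance. Adding the independent, nondegenerate Gaussian $Y'_s/\sqrt s$ turns convergence in law into convergence in total variation.
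\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{AlSe98} J.C.~Alexander and T.I.~Seidman. Sliding modes in intersecting switching surfaces, I: Blending; II: Hysteresis. {\em Houston J. Math.}, 24:545--569, 1998; 25:185--211, 1999.

\bibitem{Ar68} D.G.~Aronson. Non-negative solutions of linear parabolic equations. {\em Ann. Scuola Norm. Sup. Pisa}, 22:607--694, 1968.

\bibitem{Bo84} E.~Bolthausen. An estimate of the remainder in a combinatorial central limit theorem. {\em Z. Wahrsch. Verw. Gebiete}, 66:379--386, 1984.

\bibitem{BuOu09} R.~Buckdahn, Y.~Ouknine and M.~Quincampoix. On limiting values of stochastic differential equations with small noise intensity tending to zero. {\em Bull. Sci. Math.}, 133:229--237, 2009.

\bibitem{ClLe98} F.H.~Clarke, Yu.S.~Ledyaev and R.J.~Stern. Asymptotic stability and smooth Lyapunov functions. {\em J. Differential Equations}, 149:69--114, 1998.

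\bibitem{DeLi18} J.~De Simoi and C.~Liverani. Limit theorems for fast-slow partially hyperbolic systems. {\em Invent. Math.}, 213:811--1016, 2018.

\bibitem{DiBu08} M.~di Bernardo, C.J.~Budd, A.R.~Champneys and P.~Kowalczyk. {\em Piecewise-smooth Dynamical Systems}. Springer, 2008.

\bibitem{Di15} L.~Dieci. Sliding motion on the intersection of two manifolds: spirally attractive case. {\em Commun. Nonlinear Sci. Numer. Simul.}, 26:65--74, 2015.

\bibitem{DiEl16} L.~Dieci and C.~Elia. Piecewise smooth systems near a co-dimension 2 discontinuity manifold: can one say what should happen? {\em Discrete Contin. Dyn. Syst. Ser. S}, 9:1039--1068, 2016.

\bibitem{Fi88} A.F.~Filippov. {\em Differential Equations with Discontinuous Righthand Sides}. Kluwer, 1988.

\bibitem{Fr64} A.~Friedman. {\em Partial Differential Equations of Parabolic Type}. Prentice-Hall, 1964.

\bibitem{HaMa11} M.~Hairer and J.C.~Mattingly. Yet another look at Harris' ergodic theorem for Markov chains. In {\em Seminar on Stochastic Analysis, Random Fields and Applications VI}, 109--117. Birkh\"auser, 2011.

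\bibitem{Je16} M.R.~Jeffrey. Exit from sliding in piecewise-smooth flows: deterministic vs.\ determinacy-breaking. {\em Chaos}, 26:033108, 2016.

\bibitem{JeKa18} M.R.~Jeffrey, G.~Kafanas and D.J.W.~Simpson. Jitter in dynamical systems with intersecting discontinuity surfaces. arXiv:1610.03976.

\bibitem{JoRe14} B.~Jourdain and J.~Reygner. The small noise limit of order-based diffusion processes. {\em Electron. J. Probab.}, 19(29):1--36, 2014.

\bibitem{KoYa23} L.~Koralov and S.~Yan. Local limit theorem for time-inhomogeneous functions of Markov processes. arXiv:2308.00880.

\bibitem{Kr80} N.V.~Krylov. {\em Controlled Diffusion Processes}. Springer, 1980.

\bibitem{Kr08} N.V.~Krylov. {\em Lectures on Elliptic and Parabolic Equations in Sobolev Spaces}. AMS, 2008.

\bibitem{PaVe03} E.~Pardoux and A.Yu.~Veretennikov. On Poisson equation and diffusion approximation 2. {\em Ann. Probab.}, 31:1166--1192, 2003.

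\bibitem{PoSp02} N.~Popov and F.M.~Spieksma. Non-existence of a stochastic fluid limit for a cycling random walk. Preprint, Leiden University, 2002.

\bibitem{RoXi21} M.~R\"ockner and L.~Xie. Averaging principle and normal deviations for multiscale stochastic systems. {\em Comm. Math. Phys.}, 383:1889--1937, 2021.

\bibitem{Ro92} L.~Rosier. Homogeneous Lyapunov function for homogeneous continuous vector field. {\em Systems Control Lett.}, 19:467--473, 1992.

\bibitem{SiJe16} D.J.W.~Simpson and M.R.~Jeffrey. Fast phase randomization via two-folds. {\em Proc. R. Soc. A}, 472:20150782, 2016.

\bibitem{SiKu12} D.J.W.~Simpson and R.~Kuske. The positive occupation time of Brownian motion with two-valued drift and asymptotic dynamics of sliding motion with noise. arXiv preprint, 2012.

\bibitem{SiKu14} D.J.W.~Simpson and R.~Kuske. Stochastically perturbed sliding motion in piecewise-smooth systems. arXiv:1204.5792.

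\bibitem{Ve81} A.Yu.~Veretennikov. On strong solutions and explicit formulas for solutions of stochastic integral equations. {\em Math. USSR Sb.}, 39:387--403, 1981.

\bibitem{XiZh26} L.~Xie and X.~Zhang. Uniform-in-time diffusion approximations for multiscale stochastic systems. arXiv:2604.00692.

\end{thebibliography}

\end{document}
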